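\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\VR}{\mathcal{O}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\QI}{\mathfrak{q}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{A MacLane--Vaqui\'e approximation theorem in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable, every valuation is the limit of its truncations at key polynomials. We prove a version of this for function fields of any dimension over an arbitrary valued field. Every valuation is the limit of an increasing directed family of Abhyankar valuations which, in each finite Galois extension, eventually have the same decomposition, inertia and ramification groups as the given valuation. Their value groups and residue fields are controlled up to $p$-th roots. In finite rank we obtain an increasing sequence. We deduce a formula for the defect in any dimension and a purity theorem for spaces of valuations. The characteristic is arbitrary, and resolution of singularities is not used.
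\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a valued field. MacLane \cite{Mac} and Vaqui\'e \cite{Vaq} showed that every extension $\nu$ of the valuation to $K[x]$ is the limit of an increasing family of simpler valuations. In the approach of Novacoski and Spivakovsky \cite{NS}, these are the truncations $\nu_Q$ of $\nu$ at key polynomials. Novacoski \cite{Nov} related key polynomials to minimal pairs and to the pseudo-convergent sequences of Kaplansky \cite{Kapl}. He also proved that a valuation equals one of its truncations exactly when it is valuation-transcendental. Much of the interest of this theory comes from the defect, which can be computed from the approximating valuations (see \cite{Vaq2} and \cite{NN}).

The intended applications concern varieties of any dimension. There one can adjoin one variable at a time, but a truncation in the last variable keeps all the complexity of the valuation on the coefficient field. Our aim is to approximate from below in all variables at once, without changing the ramification.

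Fix a finitely generated extension $F$ of $K$, an algebraic closure $\Omega$ of $F$, and a valuation $\nu$ on $\Omega$ extending that of $K$. We write $\nu F$ for the value group and $F\nu$ for the residue field, and we set $\Gamma=\nu\Omega$. Let $p$ be the characteristic exponent of $K\nu$, and let $p^{-\infty}\nu F$ be the $p$-divisible hull of $\nu F$. The \textbf{transcendence defect} of a valuation $\mu$ on $F$ which extends $\nu|_K$ is
\[
\td(\mu)=\trdeg(F|K)-\trdeg(F\mu|K\nu)-\dim_{\mathbb Q}\left(\mathbb Q\otimes \mu F/\nu K\right)\geq 0 .
\]
We call $\mu$ an \textbf{Abhyankar valuation} if $\td(\mu)=0$. For $F=K(x)$, these are the valuation-transcendental valuations. We write $\mu\leq\mu'$ on a set $A$ if $\mu(f)\leq\mu'(f)$ for every $f\in A$.

Our main theorem reads as follows.

\begin{Teo}\label{main}
There exist a directed set $I$ and valuations $\mu_i:\Omega\to\Gamma\cup\{\infty\}$, $i\in I$, which equal $\nu$ on $K$, are Abhyankar on $F$, and have the following properties.
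\begin{description}
\item[(i)] For every $f\in\Omega$ we have $\mu_i(f)=\nu(f)$ for all large $i$.
\item[(ii)] For every finitely generated $K$-algebra $A\subseteq\Omega$ there is $i_0\in I$ such that $\mu_i\leq\mu_j\leq\nu$ on $A$ whenever $i_0\leq i\leq j$.
\item[(iii)] For every finite normal extension $E|F$ and all large $i$, the valuations $\mu_i$ and $\nu$ have the same decomposition group, the same inertia group and the same ramification group in $\Aut(E|F)$.
\item[(iv)] For every $i$ we have $\mu_iF\subseteq p^{-\infty}\nu F$, and $F\mu_i$ embeds over $K\nu$ in the perfect hull of a rational function field $F\nu(\xi_1,\ldots,\xi_d)$, where $d=\td(\nu)$.
\end{description}
\end{Teo}

Nothing is assumed about $K$: it need not be henselian, defectless, perfect or of finite rank. In this generality $I$ cannot be chosen totally ordered (Example \ref{exchain}), and the perfect hull cannot be omitted from \textbf{(iv)} (Example \ref{experf}). In the cases arising in geometry, a sequence is enough.

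\begin{Teo}\label{sequence}
Assume that $\nu K$ has finite rank or is countable, and let $A\subseteq F$ be a finitely generated $K$-algebra. Then there exist Abhyankar valuations $\mu_1,\mu_2,\ldots$ such that
\[
\mu_1\leq\mu_2\leq\cdots\leq\nu\ \mbox{ on }A,
\]
and for every $f\in A$ we have $\mu_m(f)=\nu(f)$ for all large $m$. They can be chosen to satisfy \textbf{(iv)}, and to satisfy \textbf{(iii)} for any countable set of extensions given in advance.
\end{Teo}

Theorem \ref{main} shows that every defect is a limit of ordinary wild ramification. For a finite extension $E|F$ and a valuation $\mu$ on $E$, set $e(\mu)=(\mu E:\mu F)$ and $f(\mu)=[E\mu:F\mu]$. The \textbf{defect} $d(E|F,\mu)$ is the degree of the extension of henselizations divided by $e(\mu)f(\mu)$.

\begin{Cor}\label{defect}
Assume that $K$ is a defectless field, for instance a trivially valued one. For every finite extension $E|F$ and all large $i$,
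\[
d(E|F,\nu)=\frac{e(\mu_i)f(\mu_i)}{e(\nu)f(\nu)} .
\]
\end{Cor}

\begin{Cor}\label{purity}
Let $\mathcal U$ be the set of extensions $\mu$ of $\nu|_K$ to $F$ satisfying finitely many given conditions of the form $\mu(f)\geq0$ or $\mu(f)>0$. Let $E|F$ be a finite Galois extension. If all Abhyankar valuations in $\mathcal U$ split completely in $E$, then so do all valuations in $\mathcal U$. The same holds with ``have trivial inertia group'' or ``have trivial ramification group'' in place of ``split completely''.
\end{Cor}

Several parts of Theorem \ref{main} have predecessors. Density of Abhyankar valuations was proved by Kuhlmann \cite{Kuplaces} for places of function fields, and by Poineau \cite{Poi} for Berkovich spaces. For real valuations in residue characteristic zero, Jonsson and Musta\c t\u a \cite{JM} and Boucksom, Favre and Jonsson \cite{BFJ} obtain increasing approximations from resolution of singularities. Over a trivially valued field, statements like \textbf{(i)} and \textbf{(ii)} can also be drawn from the uniformization theorems of de Jong \cite{dJ}, Knaf and Kuhlmann \cite{KK2} and Temkin \cite{Tem}. The results closest to \textbf{(iii)} are Pop's density theorem for tame inertia elements \cite{Pop} and the comparison of notions of tameness by Kerz and Schmidt \cite{KS}. As far as we know, what is new here is that the ground field and the rank are arbitrary, and that one increasing family preserves all three groups, including their wild parts.

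The problem which motivates \cite{Nov} is local uniformization in positive characteristic. We do not prove it; the appendix explains what our results say about it.

The proof is by induction on the transcendence defect, using a fibration in curves. This strategy comes from \cite{KK2} and \cite{Tem}, and it rests on Kuhlmann's henselian rationality theorem \cite{Ku2}. The induction step is Proposition \ref{step}. It extends the truncations of a valuation from a line to a curve, and shows that they are invariant under the decomposition group. To preserve the inertia group as well, we truncate at the level of a key polynomial. Here we use the equality $\delta(f)=\epsilon(f)$ of \cite{Nov}.

Section \ref{prelim} collects the tools, and Section \ref{curves} contains the induction step. The results above are proved in Section \ref{proofs}, and the two examples are given in Section \ref{examples}.

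\section{Preliminaries}\label{prelim}

Let $\overline K$ be the algebraic closure of $K$ in $\Omega$. By a \textbf{valuation of $\Omega$} we always mean one which has values in $\Gamma\cup\{\infty\}$ and equals $\nu$ on $\overline K$. Note that $\Gamma$ is divisible.

For a normal extension $L'|L$ and a valuation $\mu$ on $L'$, the decomposition, inertia and ramification groups are
\begin{align*}
D_\mu&=\{\sigma\in\Aut(L'|L)\mid \mu\circ\sigma=\mu\},\\
I_\mu&=\{\sigma\in D_\mu\mid \mu(\sigma a-a)>0\mbox{ whenever }\mu(a)\geq0\},\\
P_\mu&=\{\sigma\in D_\mu\mid \mu(\sigma a-a)>\mu(a)\mbox{ whenever }a\neq0\}.
\end{align*}
We use the following standard facts (see Chapter 5 of \cite{EP}). Each of these groups maps onto the corresponding group of a normal subextension. The group $P_\mu$ is a pro-$p$ group, and $D_\mu/I_\mu\simeq\Aut(L'\mu|L\mu)$. Finally, the pairing $(\sigma,\mu(a))\mapsto(\sigma a/a)\mu$ identifies $I_\mu/P_\mu$ with $\mathrm{Hom}(\mu L'/\mu L,(L'\mu)^\times)$.

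\begin{Lema}\label{open}
Let $L'|L$ be a finite normal extension inside $\Omega$. There is a finite set $S\subseteq L'$ such that every valuation $\mu$ on $L'$ which agrees with $\nu$ on $S$ satisfies $D_\mu\subseteq D_\nu$, $I_\mu\subseteq I_\nu$ and $P_\mu\subseteq P_\nu$.
\end{Lema}
\begin{proof}
If $\sigma$ lies outside one of the three groups of $\nu$, then this is witnessed by the values of $a$, $\sigma a$ and $\sigma a-a$ for a single $a\in L'$. Let $S$ consist of these witnesses.
\end{proof}

So the content of Theorem \ref{main} \textbf{(iii)} lies in the opposite inclusions.

\begin{Lema}\label{extend}
Let $\mu$ be a valuation of $\Omega$, and let $N\supseteq\overline K$ be a subfield over which $\Omega$ is algebraic. For every finite $S\subseteq\Omega^\times$ there is a finite $S'\subseteq N$ with the following property: every $\Gamma$-valued valuation on $N$ which agrees with $\mu$ on $S'$ has an extension to $\Omega$ which agrees with $\mu$ on $S$.
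\end{Lema}
\begin{proof}
Write $S=\{s_1,\ldots,s_l\}$. Choose $m\geq1$ and $n_j\in N$ with $m\mu(s_j)=\mu(n_j)$, and choose generators of the ideal of $(s_1,\ldots,s_l)$ over $N$. Consider the statement that these generators have a common zero $(s_1',\ldots,s_l')$ such that $(s_j')^m$ and $n_j$ have the same value for every $j$. It is true in $(\Omega,\mu)$. By quantifier elimination for algebraically closed valued fields, its truth depends only on the values of finitely many elements of $N$. Let $S'$ consist of these elements and the $n_j$. Any extension to $\Omega$ of a valuation agreeing with $\mu$ on $S'$ then admits such a zero. This zero is conjugate to $(s_1,\ldots,s_l)$ over $N$, so it remains to compose the extension with an automorphism of $\Omega|N$.
\end{proof}

We now recall truncations in one variable. Let $C\subseteq\Omega$ be an algebraically closed field such that $\Omega|C$ is immediate, and let $y\in\Omega\setminus C$. The set
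\[
\Delta_y=\{\nu(y-a)\mid a\in C\}
\]
is an initial segment of $\Gamma$ without largest element. For $\delta\in\Delta_y$, choose $a,b\in C$ with $\nu(y-a)>\delta=\nu(b)$, and set
\[
y_\delta=\frac{y-a}{b}.
\]
The Gauss valuation on $C(y)$ with respect to $y_\delta$ is the \textbf{truncation of level $\delta$}, denoted by $\nu_{y,\delta}$. It does not depend on $a$ and $b$, because
\begin{equation}\label{trunc}
\nu_{y,\delta}(y-a')=\min\{\delta,\nu(y-a')\}\ \mbox{ for every }a'\in C .
\end{equation}
In the notation of \cite{Nov}, it is $\nu_q$ for any monic linear $q$ with $\nu(q)=\delta$.

\begin{Lema}\label{line}
\begin{description}
\item[(a)] Let $\mu$ be a $\Gamma$-valued valuation on $C(y)$ which equals $\nu$ on $C$. If $\mu\leq\nu$ on $C[y]$ and $\mu\neq\nu$, then $\mu=\nu_{y,\delta}$ for some $\delta\in\Delta_y$.
\item[(b)] If $C$ is the algebraic closure of a field $F'$, then $\Delta_y\cap p^{-\infty}\nu F'(y)$ is cofinal in $\Delta_y$.
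\end{description}
\end{Lema}
\begin{proof}
\textbf{(a)} There is $a\in C$ with $\delta:=\mu(y-a)<\nu(y-a)$. Take $a'\in C$. If $\nu(a-a')\neq\delta$, then $\mu(y-a')=\min\{\delta,\nu(a-a')\}$. If $\nu(a-a')=\delta$, then $\delta\leq\mu(y-a')\leq\nu(y-a')=\delta$. In both cases $\mu(y-a')$ is given by (\ref{trunc}).

\textbf{(b)} For a nonconstant $f\in F'[y]$, let $\epsilon(f)$ be the maximum over $r\geq1$ of $(\nu(f)-\nu(\partial_rf))/r$, where $\partial_r$ is the $r$-th Hasse derivative. By Proposition 3.1 of \cite{Nov}, $\epsilon(f)$ equals the largest value $\delta(f)$ of $\nu(y-a)$ over the roots $a$ of $f$. Given $a\in C$, choose a monic $Q\in F'[y]$ of least degree with $\epsilon(Q)\geq\nu(y-a)$; the minimal polynomial of $a$ shows that one exists. Then $Q$ is a key polynomial and $\epsilon(Q)\in\Delta_y$. By Proposition 2.4 of \cite{NS}, the maximum defining $\epsilon(Q)$ is attained at a power $r$ of $p$. Hence $\epsilon(Q)\in p^{-\infty}\nu F'(y)$.
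\end{proof}

We will need two structure theorems. The first is henselian rationality \cite{Ku2}. The second is Theorem 3.4 of \cite{KK1}, a consequence of the generalized stability theorem \cite{Ku1}.

\begin{Teo}[Kuhlmann; Knaf and Kuhlmann]\label{structure}
Let $N|C$ be a valued function field with $C$ algebraically closed.
\begin{description}
\item[(a)] If $N|C$ is immediate of transcendence degree one, then $N$ lies in the henselization of $C(y)$ for some $y\in N$.
\item[(b)] If the valuation is Abhyankar over $C$, then $N|C$ has a transcendence basis $x=(x_1,\ldots,x_n)$ such that the value of every polynomial in $x$ is the least value of its terms, and $N$ lies in the absolute inertia field of $C(x)$.
\end{description}
\end{Teo}

If $N|L$ is finite and $N$ lies in the absolute inertia field of $L$, then $N=L(z)$ for a \textbf{henselian element} $z$. This means that $z$ is a root of a monic $f\in\VR_L[Z]$ with $f'(z)$ a unit (see \cite{KN}). We also use that the localization of an \'etale algebra over a valuation ring, at a prime over the maximal ideal, is a valuation ring with the same value group \cite[Tag 0ASJ]{Stacks}. In particular, $\VR_N$ is a localization of $\VR_L[Z]/(f)$.

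The next lemma is a maximum principle which holds in any rank.

\begin{Lema}\label{maxprinciple}
Let $C$ be a valued field, and let $x=(x_1,\ldots,x_r)$ and $y=(y_1,\ldots,y_s)$ be indeterminates. Let $\mu$ be an extension of the valuation to $C[x^{\pm1},y]$ such that $\mu(y_j)=0$ for all $j$, and such that the value of every element is the least value of its terms. Let $R_0$ be the subring where $\mu\geq0$, and let $\QI\subseteq R_0$ be the ideal where $\mu>0$. Let $R$ be the localization of an \'etale $R_0$-algebra at a prime containing $\QI$.
\begin{description}
\item[(a)] $R$ is a domain, $\QI R$ is prime, and $R_{\QI R}$ is the valuation ring of an extension of $\mu$ with the same value group. We denote this extension again by $\mu$.
\item[(b)] Every nonzero $g\in R$ lies in the ideal generated by the terms $cx^\alpha y^\beta$ of value at least $\mu(g)$.
\item[(c)] Let $\nu'$ be a valuation on the fraction field of $R$ which is nonnegative on $R$ and agrees with $\mu$ on $C$ and on $x_1,\ldots,x_r$. Then $\mu\leq\nu'$ on the ring $R\cdot C[x^{\pm1}]$.
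\end{description}
\end{Lema}
\begin{proof}
The valuation ring of $\mu$ on $C(x,y)$ is $V_0=(R_0)_{\QI}$. Take a coarsening $\mu'$ of $\mu$, and let $\QI'\subseteq\QI$ be the ideal of $R_0$ where $\mu'>0$. The $\mu'$-residues of the elements of $C[x^{\pm1},y]$ with $\mu'\geq0$ form a polynomial ring in $y$ over a Laurent polynomial ring over $C\mu'$. (The Laurent variables come from a basis of the lattice of all $\alpha$ with $\mu'(x^\alpha)\in\mu'C$.) The ring $R_0/\QI'$ is the intersection of this ring with a valuation ring, so it is a normal domain. The ring $R/\QI'R$ is local and is a localization of an \'etale $R_0/\QI'$-algebra, so it is a normal domain too. In particular $R$ is a domain and $\QI R$ is prime.

It follows that $V=R\otimes_{R_0}V_0$ has exactly one prime over each prime $\QI'V_0$ of $V_0$, namely $\QI'V$. Thus $V$ is local and equals $R_{\QI R}$. As recalled above, it is then a valuation ring with the same value group as $V_0$. This proves \textbf{(a)}.

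Let $J\subseteq R_0$ be the ideal of elements of value at least $\mu(g)$. It is generated by terms, and $g\in JV$. The map $R_0/J\to V_0/JV_0$ is injective. Since $R$ is flat over $R_0$, so is the map $R/JR\to V/JV$. Hence $g\in JR$, which is \textbf{(b)}.

By \textbf{(b)} we have $\mu\leq\nu'$ on $R$. Every element of $R\cdot C[x^{\pm1}]$ is the product of an element of $R$ and a term $cx^\alpha$, and \textbf{(c)} follows.
\end{proof}

Since $R$ is a domain which is algebraic over $R_0$, a homomorphism from $R$ to a domain is injective as soon as it is injective on $R_0$. We use this without comment.

\section{Truncations on a curve}\label{curves}

\begin{Prop}\label{step}
Assume that $\td(\nu)>0$. Let $A\subseteq\Omega$ be a finitely generated $\overline K$-algebra, let $T\subseteq\Omega$ be finite, and let $E|F$ be a finite normal extension. Then there is a valuation $\mu$ of $\Omega$ with $\mu\Omega=\Gamma$ and $\td(\mu)=\td(\nu)-1$ such that:
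\begin{description}
\item[(a)] $\mu=\nu$ on $T$, and $\mu$ and $\nu$ have the same decomposition, inertia and ramification groups in $\Aut(E|F)$.
\item[(b)] $\mu F\subseteq p^{-\infty}\nu F$, and $F\mu$ embeds over $K\nu$ in a rational function field in one variable over the perfect hull of $F\nu$.
\item[(c)] For every finite $S_1\subseteq\Omega$ there is a finite $S\subseteq\Omega$ with the following property. If a valuation $\nu'$ of $\Omega$ agrees with $\nu$ on $S$, then some valuation $\mu'$ of $\Omega$ agrees with $\mu$ on $S_1$ and satisfies $\mu'\leq\nu'$ on $A$.
\end{description}
\end{Prop}

\begin{proof}
Choose elements of $F$ whose values form a basis of $\mathbb Q\otimes\nu F/\nu K$, and elements whose residues form a transcendence basis of $F\nu|K\nu$. Complete them to a transcendence basis of $F|K$ by adding $\td(\nu)$ elements. Let $x$ be one of the added elements, let $F'$ be the field generated over $K$ by the rest of the basis, and let $C$ be the algebraic closure of $F'$ in $\Omega$. Then $\Omega|C$ is immediate. Denote by $\VR$, $\MI$ and $k$ the valuation ring of $C$, its maximal ideal and its residue field.

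Take a finite normal extension of $F'(x)$ containing $E$, $T$ and a finite set of generators of $A$, and let $N$ be its compositum with $C$. Then $N$ is normal over $F'(x)$ and finite over $C(x)$. Set $G=\Aut(N|F'(x))$, and let $D$, $I$ and $P$ be the three groups of $\nu$ in $G$. The group $G$ stabilizes $C$, and its orbits on $N$ are finite.

By Theorem \ref{structure} \textbf{(a)} we can write $N=C(y,z)$, where $z$ is a henselian element over $C(y)$, with polynomial $f$. After subtracting a constant from $z$, we may assume that $\nu(z)>0$. Let $B$ be the $C$-algebra generated by the $G$-orbits of $x$, $y$, $z$ and the generators of $A$. It is finitely generated and $G$-stable, and its fraction field is $N$.

\medskip\noindent\textbf{Step 1: a chain of valuations on $N$.}
For $\delta\in\Delta_y$, let $\VR_\delta$ be the localization of $\VR[y_\delta]$ at $(\MI,y_\delta)$. These rings increase with $\delta$ and are dominated by $\nu$. If $\nu(y-a')\leq\delta$, then $y-a'$ is a constant times a unit of $\VR_\delta$. Hence the union of the $\VR_\delta$ is the valuation ring of $\nu$ on $C(y)$.

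For large $\delta$ we therefore have $f\in\VR_\delta[Z]$. Let $R_\delta$ be the localization of $\VR_\delta[Z]/(f)$ at $(\MI,y_\delta,Z)$. Lemma \ref{maxprinciple} applies to $R_\delta$, with $R_0=\VR[y_\delta]$. Thus $R_\delta$ is a subring of $N$, and we obtain an extension $\mu_\delta$ of $\nu_{y,\delta}$ to $N$. The $R_\delta$ increase with $\delta$, and their union is the valuation ring of $\nu$ on $N$. So every $g\in N^\times$ is a constant times a unit of $R_\delta$ for large $\delta$, and
\begin{equation}\label{converge}
\mu_\delta(g)=\nu(g)\ \mbox{ for all large }\delta\in\Delta_y .
\end{equation}
Fix $\delta_0$ such that $B\subseteq C\cdot R_{\delta_0}$. Lemma \ref{maxprinciple} \textbf{(c)} gives
\begin{equation}\label{monotone}
\mu_\delta\leq\mu_{\delta'}\leq\nu\ \mbox{ on }B\ \mbox{ whenever }\delta_0\leq\delta\leq\delta' .
\end{equation}

Take $a\in C$ with $\nu(y-a)>\delta\geq\delta_0$, and use it to define $y_\delta$. The local ring $\VR[[y_\delta]]$ is henselian, so there is a unique local embedding $R_\delta\to\VR[[y_\delta]]$ over $\VR[y_\delta]$. It induces an embedding of $R_\delta/\MI R_\delta$ in a power series ring over $k$. In this way each $g\in B$ has an expansion $g=\sum_{j\geq 0}g_j(y-a)^j$ with $g_j\in C$, which depends on $a$ but not on $\delta$. By Lemma \ref{maxprinciple} \textbf{(b)}, a nonzero $g\in B$ is a constant times an element of $R_\delta\setminus\MI R_\delta$. Therefore
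\begin{equation}\label{taylor}
\mu_\delta(g)=\min_{j\geq0}\{\nu(g_j)+j\delta\}\ \mbox{ for }\delta_0\leq\delta<\nu(y-a).
\end{equation}

Now let $\delta>\delta_0$. The maximal ideal of $R_{\delta_0}$ is generated by $\MI$ and $y_{\delta_0}$, so $\mu_\delta$ dominates $R_{\delta_0}$. In particular $\mu_\delta(z)>0$, and $0$ is a simple root of the reduction of $f$ with respect to $\nu_{y,\delta}$. By Hensel's lemma, $f$ has exactly one root of positive value in a valued algebraic closure of $(C(y),\nu_{y,\delta})$, and this root lies in the henselization. We conclude:
\begin{equation}\label{unique}
\begin{gathered}
\mu_\delta\mbox{ is the only extension of }\nu_{y,\delta}\mbox{ to }N\mbox{ which is positive on }z,\\
\mbox{and }N\mu_\delta=k(\overline y_\delta),
\end{gathered}
\end{equation}
where $\overline y_\delta$ is the residue of $y_\delta$.

\medskip\noindent\textbf{Step 2: the decomposition group.}
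By (\ref{converge}) there is $\delta_1>\delta_0$ such that, for all $\delta\geq\delta_1$, we have $\mu_\delta=\nu$ on the $G$-orbits of $y_{\delta_0}$ and $z$. We claim that
\begin{equation}\label{invariant}
\mu_\delta\circ\sigma=\mu_\delta\ \mbox{ for all }\sigma\in D\mbox{ and all }\delta\geq\delta_1 .
\end{equation}
The valuation $\mu_\delta\circ\sigma$ equals $\nu$ on $C$ and is positive on $y_{\delta_0}$ and $z$. By (\ref{monotone}) it is at most $\nu\circ\sigma=\nu$ on $B$. Its residue field is transcendental over $k$, so it differs from $\nu$ on $C(y)$. By Lemma \ref{line} \textbf{(a)}, its restriction to $C(y)$ is some $\nu_{y,\delta'}$, and positivity on $y_{\delta_0}$ forces $\delta'>\delta_0$. Then (\ref{unique}) gives $\mu_\delta\circ\sigma=\mu_{\delta'}$.

By (\ref{monotone}), the valuations $\mu_\delta\circ\sigma$ and $\mu_\delta$ are comparable on $B$. So for each $g\in B$ the sequence $\mu_\delta(g),\mu_\delta(\sigma g),\mu_\delta(\sigma^2g),\ldots$ is monotone. It is also periodic, hence constant. This proves (\ref{invariant}).

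Thus $D$ acts on $N\mu_\delta=k(\overline y_\delta)$. We claim that for $\delta>\delta_1$ and $\sigma\in D$,
\begin{equation}\label{linear}
\sigma\overline y_\delta=c_\sigma\overline y_\delta\ \mbox{ for some }c_\sigma\in k^\times .
\end{equation}
Write $y_\delta=(y-a)/b$, and expand $\sigma y_\delta\in B$ as $\sum_j c_jy_\delta^j$. By (\ref{taylor}) and (\ref{invariant}), for $\delta_1\leq\delta'<\nu(y-a)$ we have
\[
\min_j\{\nu(c_j)+j(\delta'-\delta)\}=\mu_{\delta'}(\sigma y_\delta)=\mu_{\delta'}(y_\delta)=\delta'-\delta .
\]
Taking $\delta'>\delta$ gives $\nu(c_0)>0$. Taking $\delta'<\delta$ gives $\nu(c_j)>0$ for $j\geq2$. This proves (\ref{linear}).

\medskip\noindent\textbf{Step 3: the inertia and ramification groups.}
By (\ref{monotone}) and Lemma \ref{line} \textbf{(a)}, the restriction of $\mu_\delta$ to $C(x)$ is a truncation $\nu_{x,\eta(\delta)}$, where $\eta(\delta)=\max_{c\in C}\mu_\delta(x-c)$. If $x=\sum_jx_j(y-a)^j$, then (\ref{taylor}) gives
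\[
\eta(\delta)=\min_{j\geq1}\{\nu(x_j)+j\delta\}\ \mbox{ for }\delta_0\leq\delta<\nu(y-a).
\]
If this minimum is attained at $j_0$ for $\delta=\delta_0$, then the indices $j>j_0$ can be ignored for all $\delta\geq\delta_0$. Since $\Gamma$ is divisible, $\eta$ is strictly increasing and maps intervals onto intervals. By (\ref{converge}), its image is cofinal in $\Delta_x$. Lemma \ref{line} \textbf{(b)} now shows that there are arbitrarily large $\delta\in\Delta_y$ with
\begin{equation}\label{level}
\eta(\delta)\in p^{-\infty}\nu F'(x).
\end{equation}
Fix such a $\delta>\delta_1$, so large that $\mu_\delta$ agrees with $\nu$ on $T$ and on the sets given by Lemma \ref{open} for $E|F$ and for $N|C(x)$. Let $\mu$ be any extension of $\mu_\delta$ to $\Omega$. It equals $\nu$ on $C$ and is residue-transcendental over $C$. Hence $\mu\Omega=\Gamma$ and $\td(\mu)=\td(\nu)-1$.

We show that every $\sigma\in I$ acts trivially on $N\mu$. Choose $a',b'\in C$ with $\nu(x-a')>\eta(\delta)=\nu(b')$, so that $C(x)\mu$ is generated over $k$ by the residue of $(x-a')/b'$. Since $\sigma x=x$, we have $\nu(x-\sigma a')>\eta(\delta)$, and so $\nu(\sigma a'-a')>\nu(b')$. By (\ref{level}), the residue of $\sigma b'/b'$ is a root of unity of $p$-power order, so it equals $1$. As $\sigma$ is trivial on $k$, it is trivial on $C(x)\mu$.

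The action of $\sigma$ on $N\mu$ therefore comes from the decomposition group of $\mu$ in $\Aut(N|C(x))$. By the choice of $\delta$, this group is contained in that of $\nu$. The latter is a $p$-group, because $N|C(x)$ is immediate for $\nu$. So $\sigma$ acts on $N\mu$ with $p$-power order. Then $c_\sigma$ in (\ref{linear}) has $p$-power order, so $c_\sigma=1$ and $\sigma$ is trivial on $N\mu$.

Finally, every element of $N^\times$ is a constant times a $\mu$-unit. Hence every $\sigma\in P$ lies in the ramification group of $\mu$. In summary, inside $G$ we have
\begin{equation}\label{inclusions}
D\subseteq D_\mu,\qquad I\subseteq I_\mu,\qquad P\subseteq P_\mu .
\end{equation}

\medskip\noindent\textbf{Step 4: proof of (a) and (b).}
Let $D_F$, $I_F$ and $P_F$ be the intersections of $D$, $I$ and $P$ with $\Aut(N|F)$. They map onto the three groups of $\nu$ in $\Aut(E|F)$. By (\ref{inclusions}), these groups are contained in those of $\mu$. The opposite inclusions hold by the choice of $\delta$. This proves \textbf{(a)}.

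Take $g\in F^\times$ and $c\in C$ with $\mu(g)=\nu(c)$. Every $\sigma\in I_F$ fixes $g$ and the $\mu$-residue of $g/c$, so $\sigma c/c$ has residue $1$. Thus every character of $\Gamma/\nu F$ with values in $k^\times$ is trivial on $\nu(c)$. This means that $\mu(g)\in p^{-\infty}\nu F$.

Let $k_0\subseteq k$ be the perfect hull of $F\nu$, so that $D_F/I_F=\mathrm{Gal}(k|k_0)$. By (\ref{linear}) and Step 3, the map $\sigma\mapsto c_\sigma$ is a continuous cocycle on this group. By Hilbert's Theorem 90, some $\xi\in k^\times\overline y_\delta$ is fixed by $D_F$. The fixed field of $D_F$ in $N\mu=k(\xi)$ is then $k_0(\xi)$, and it contains $F\mu$. This proves \textbf{(b)}.

\medskip\noindent\textbf{Step 5: proof of (c).}
By Lemma \ref{extend} we may assume that $S_1\subseteq N^\times$, and it suffices to construct $\mu'$ on $N$. We now write $y$ for $y_\delta$. Subtract from $z$ the constant term of its expansion, and clear denominators in $f$. Then $R_\delta$ is the localization of $\VR[y,Z]/(f)$ at $(\MI,y,Z)$, where $f(0,0)=0$ and $\partial f/\partial Z$ has unit constant term. The expansion of $z$ is the unique root of $f$ in $yC[[y]]$.

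Write each generator of $A$ as a quotient of an element of $C[y,z]$ by $u(y,z)$, where $u\in\VR[y,Z]$ has unit constant term. Write each $s\in S_1$ as
\[
s=c\,g(y,z)/h(y,z),
\]
where $c\in C$, $g,h\in\VR[y,Z]$, and $g(y,z),h(y,z)\notin\MI R_\delta$. Then $\mu(s)=\nu(c)$, and the expansions of $g(y,z)$ and $h(y,z)$ each have a coefficient which is a unit of $\VR$. Let $S$ consist of $y$, $z$, the coefficients of the polynomials $f$, $u$, $g$, $h$, the constants $c$, and one such unit coefficient from each expansion.

Suppose that $\nu'$ agrees with $\nu$ on $S$. Let $\VR'$ be its valuation ring on $C$, with maximal ideal $\MI'$. Let $R'$ be the localization of $\VR'[y,Z]/(f)$ at $(\MI',y,Z)$. Then $R'$ satisfies the hypotheses of Lemma \ref{maxprinciple}, and it is a subring of $N$ on which $\nu'$ is nonnegative. Moreover $A\subseteq C\cdot R'$. The lemma gives a valuation $\mu'$ on $N$ with $\mu'=\nu'$ on $C$ and $\mu'\leq\nu'$ on $A$. The expansion of $z$ in $\VR'[[y]]$ is the same power series as before. So $g(y,z),h(y,z)\notin\MI'R'$, and $\mu'(s)=\nu'(c)=\nu(c)=\mu(s)$.
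\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sequence}}\label{proofs}

We first show that $\nu$ has Abhyankar minorants which are also minorants of all valuations close to $\nu$. This is what makes the family directed.

\begin{Prop}\label{minorant}
Let $A\subseteq\Omega$ be a finitely generated $\overline K$-algebra, let $T\subseteq\Omega$ be finite, and let $E|F$ be a finite normal extension. There exist a valuation $\mu$ of $\Omega$ which is Abhyankar on $F$, and a finite set $S\subseteq\Omega$, such that:
\begin{description}
\item[(a)] $\mu=\nu$ on $T$, and $\mu$ and $\nu$ have the same decomposition, inertia and ramification groups in $\Aut(E|F)$.
\item[(b)] $\mu$ satisfies \textbf{(iv)} of Theorem \ref{main}.
\item[(c)] $\mu\leq\nu'$ on $A$ for every valuation $\nu'$ of $\Omega$ which agrees with $\nu$ on $S$.
\end{description}
\end{Prop}

\begin{proof}
We use induction on $\td(\nu)$. Suppose first that $\td(\nu)=0$. We take $\mu=\nu$, and only \textbf{(c)} has to be proved.

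Let $N$ be the field generated by $F$ and $A$. By Theorem \ref{structure} \textbf{(b)} we have $N=\overline K(x,z)$, with $x=(x_1,\ldots,x_n)$ as in that theorem and $z$ a henselian element with polynomial $f$. Let $R_0$ and $\QI$ be as in Lemma \ref{maxprinciple}, for the valuation $\nu$ on $\overline K[x^{\pm1}]$. Choose $h\in R_0\setminus\QI$ such that $f$ has coefficients in $R_0[1/h]$, and set
\[
R_1=\left(R_0[1/h][Z]/(f)\right)[1/f'(Z)] .
\]
This is an \'etale $R_0$-algebra which maps to the valuation ring of $\nu$ on $N$. If $\mathfrak p$ is the center of $\nu$ on $R_1$, then $(R_1)_{\mathfrak p}$ is that valuation ring.

The ring $R_0/\QI$ is noetherian, and $\mathfrak p$ is one of the finitely many primes of $R_1$ which are minimal over $\QI R_1$. Choose $e\in R_1\setminus\mathfrak p$ lying in all the others. Write each nonzero generator of $A$ as $cx^\alpha u/u'$ with $c\in\overline K$ and $u,u'\in R_1\setminus\mathfrak p$. Let $S$ consist of the $x_j$ and the images of $h$, $f'(Z)$, $e$ and the $u'$.

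Suppose that $\nu'$ agrees with $\nu$ on $S$. Then $\nu'$ is nonnegative on $R_0$ and positive on $\QI$. It is therefore nonnegative on the image of $R_1$. Its center $\mathfrak p'$ on $R_1$ contains $\QI$ but not $e$, so it contains $\mathfrak p$. Apply Lemma \ref{maxprinciple} to $R=(R_1)_{\mathfrak p'}$. We have $\QI R=\mathfrak pR$, so the valuation given by the lemma is $\nu$. Since $A\subseteq R\cdot\overline K[x^{\pm1}]$, we obtain $\nu\leq\nu'$ on $A$.

Now suppose that $\td(\nu)>0$. Let $\nu_1$ be the valuation given by Proposition \ref{step}. The induction hypothesis, applied to $\nu_1$ with the same $A$, $T$ and $E$, gives $\mu$ and a finite set $S_1$. Properties \textbf{(a)} and \textbf{(b)} follow from the corresponding parts of Proposition \ref{step}. Let $S$ be the set which Proposition \ref{step} \textbf{(c)} attaches to $S_1$. If $\nu'$ agrees with $\nu$ on $S$, then there is $\nu_1'$ which agrees with $\nu_1$ on $S_1$ and satisfies $\nu_1'\leq\nu'$ on $A$. Hence $\mu\leq\nu_1'\leq\nu'$ on $A$.
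\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be the set of finite subsets of $\Omega$, ordered by inclusion. We define $\mu_i$ and a finite set $S_i$ by induction on the cardinality of $i$. They are given by Proposition \ref{minorant} applied to
\[
A=\overline K[i],\qquad T=i\cup\bigcup_{i'\subsetneq i}S_{i'},\qquad E=\mbox{the normal hull of }F(i)|F .
\]
Properties \textbf{(i)} and \textbf{(iv)} hold by construction. So does \textbf{(iii)}, because the three groups map onto those of a normal subextension. If $i\subsetneq j$, then $\mu_j$ agrees with $\nu$ on $S_i$. Hence $\mu_i\leq\mu_j$ on $\overline K[i]$. Also $\mu_j\leq\nu$ on $\overline K[j]$. This gives \textbf{(ii)}, with $i_0$ any finite set of generators of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
The group $\Gamma$ has finite rank or is countable, so each of its subsets has a countable cofinal subset. Let $e_1,e_2,\ldots$ be a basis of $A$ over $K$. For each $m$, choose a countable subset of $e_m+Ke_1+\cdots+Ke_{m-1}$ whose values are cofinal among the values of this coset. Let $W$ be the union of these subsets.

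We claim that every nonzero $g\in A$ is a finite sum $\sum c_jw_j$ with $c_j\in K$, $w_j\in W$ and $\nu(c_jw_j)\geq\nu(g)$. Indeed, let $m$ be the largest index occurring in $g$, and let $c$ be the coefficient of $e_m$. Choose $w\in W$ in the coset of $g/c$ with $\nu(w)\geq\nu(g/c)$. Then $g-cw$ has value at least $\nu(g)$ and involves only $e_1,\ldots,e_{m-1}$, so the claim follows by induction.

Choose finite sets $i_1\subseteq i_2\subseteq\cdots$ such that $i_1$ contains generators of $A$, and such that their union contains $W$ and generators of the given extensions. Consider the valuations $\mu_{i_m}$ constructed in the previous proof. They increase on $A$ and are bounded by $\nu$. Once all the $w_j$ lie in $i_m$, we have $\mu_{i_m}(g)\geq\min_j\nu(c_jw_j)\geq\nu(g)$, and so $\mu_{i_m}(g)=\nu(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
Let $E_1$ be the normal hull of $E|F$, and set $H=\Aut(E_1|E)$. For any valuation $\mu$ on $E_1$, the henselization of $E$ has degree
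\[
[E:F]_{\mathrm{insep}}\cdot(D_\mu:D_\mu\cap H)
\]
over the henselization of $F$. By Theorem \ref{main} \textbf{(iii)}, this degree is the same for $\nu$ and for $\mu_i$ when $i$ is large. The generalized stability theorem \cite{Ku1} states that a function field with an Abhyankar valuation over a defectless field is defectless. So for $\mu_i$ the degree equals $e(\mu_i)f(\mu_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{purity}]
Apply Theorem \ref{main} to an extension to $\Omega$ of a given valuation in $\mathcal U$. For large $i$, the restriction of $\mu_i$ to $F$ lies in $\mathcal U$ by \textbf{(i)}, and $\mu_i$ has the same three groups as the given valuation by \textbf{(iii)}.
\end{proof}

\section{Two examples}\label{examples}

Both examples use generalized power series fields $k((G))$, with monomials $s^g$. Such a field is algebraically closed when $k$ is algebraically closed and $G$ is divisible. The first example shows that already in two variables a chain may not suffice.

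\begin{Exa}\label{exchain}
Let $G$ be an ordered $\mathbb Q$-vector space with a basis consisting of two increasing families $(g_m)_{m<\omega}$ and $(h_\alpha)_{\alpha<\omega_1}$. Let $k$ be algebraically closed. Let $K$ be the union of the fields $k((G_0))$, where $G_0$ is spanned by finitely many $g_m$ and countably many $h_\alpha$. Then $K$ is algebraically closed, and the series
\[
x=\sum_m s^{g_m},\qquad y=\sum_\alpha s^{h_\alpha}
\]
are algebraically independent over $K$. Let $\nu$ be the induced valuation on $K[x,y]$. The partial sums $x_m$ and $y_\alpha$ lie in $K$. The values $\nu(x-x_m)=g_m$ are cofinal in $\Delta_x$, and the values $\nu(y-y_\alpha)=h_\alpha$ are cofinal in $\Delta_y$.

Suppose that $\mathcal F$ is a totally ordered family of $G$-valued Abhyankar valuations $\mu\leq\nu$ on $K[x,y]$, and that each polynomial attains its $\nu$-value at some member of $\mathcal F$. No member equals $\nu$ on $K[x]$ or on $K[y]$, since it would then have positive transcendence defect. So by Lemma \ref{line} \textbf{(a)}, each member restricts to a truncation on both rings.

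Choose $\mu_m\in\mathcal F$ with $\mu_m(x-x_m)=g_m$. No member of $\mathcal F$ lies above all the $\mu_m$, so they are cofinal in $\mathcal F$. Hence a single $\mu_m$ satisfies $\mu_m(y-y_\alpha)=h_\alpha$ for uncountably many $\alpha$. This is impossible for a truncation, so there is no such family $\mathcal F$.
\end{Exa}

The second example shows that inseparable residue extensions cannot always be avoided in Theorem \ref{main} \textbf{(iv)}.

\begin{Exa}\label{experf}
Let $p$ be a prime and $k=\mathbb F_p(t)$. Let $G\subseteq\mathbb R$ be the $\mathbb Q$-span of linearly independent numbers $g_1<h_1<g_2<h_2<\cdots$. Inside $k((G))$, set
\[
x=\sum_m s^{g_m},\qquad y=\sum_m s^{h_m},\qquad K_0=k(s^g\mid g\in G),
\]
and let $K=K_0(x^p+ty^p)$ and $F=K_0(x,y)$, with the induced valuation $\nu$. Let $x_m$ and $y_m$ be the partial sums over the indices less than $m$.

The support of a series algebraic over $K_0$ contains only finitely many $g_m$. The support of a series algebraic over $K_0(x)$ contains only finitely many $h_m$. Therefore $(x_m)$ is a pseudo-convergent sequence of transcendental type over $K_0$, and $(y_m)$ is one over $K_0(x)$. In particular, $F|K$ is immediate of transcendence degree one, and $F\nu=k$.

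Let $\mu$ be any extension of $\nu|_K$ to $F$ such that $t$ is not a $p$-th power in $F\mu$. Then $\mu(a^p+tb^p)=p\min\{\mu(a),\mu(b)\}$ for all $a,b\in F$. The element $(x-x_m)^p+t(y-y_m)^p$ lies in $K$ and has value $pg_m$. Hence $\mu(x-x_m)\geq g_m$ and $\mu(y-y_m)\geq g_m$ for every $m$. It follows that $x$ and $y$ are limits of $(x_m)$ and $(y_m)$ with respect to $\mu$. Applying Theorem 2 of \cite{Kapl} twice, we get $\mu=\nu$.

Thus the residue field of every Abhyankar valuation on $F|K$ contains $t^{1/p}$, and so does not embed over $k$ in $F\nu(\xi)$.
\end{Exa}

\section*{Appendix: The local uniformization problem}

Local uniformization asks for a model of $F|K$ on which the center of a given valuation is regular. It is known for Abhyankar places with separable residue field extension \cite{KK1}, and for arbitrary places after a purely inseparable extension of $F$ \cite{Tem}. Proofs of resolution of singularities in positive characteristic have recently been announced (see \cite{JS}); nothing in this paper depends on them.

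In the approach of Knaf and Kuhlmann, one looks for a separating transcendence basis $X$ of $F|K$ such that $F$ lies in the absolute inertia field of $K(X)$. Apply Theorem \ref{main} to the field $K(X)$. Part \textbf{(iii)} shows that $X$ has this property for $\nu$ if and only if it has it for all sufficiently large $\mu_i$. Corollary \ref{defect} computes the defect of $F|K(X)$ from the same valuations. So a given basis can be tested entirely on Abhyankar valuations. Over a trivially valued $K$ these have no defect, and they are obtained from $\nu$ by finitely many truncations at levels of key polynomials.

Our method does not produce such a basis. For each $\mu_i$ one exists when $K$ is algebraically closed, by Theorem \ref{structure} \textbf{(b)}, but it may change with $i$. We also lose purely inseparable information at each step, because the argument only follows the action of Galois groups. Example \ref{experf} shows that over a general valued field this loss is unavoidable.

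\begin{thebibliography}{99}

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \textit{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem{dJ} A. J. de Jong, \textit{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem{EP} A. J. Engler and A. Prestel, \textit{Valued fields}, Springer, 2005.

\bibitem{JM} M. Jonsson and M. Musta\c t\u a, \textit{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem{Kapl} I. Kaplansky, \textit{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942).

\bibitem{KS} M. Kerz and A. Schmidt, \textit{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010).

\bibitem{KK1} H. Knaf and F.-V. Kuhlmann, \textit{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

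\bibitem{KK2} H. Knaf and F.-V. Kuhlmann, \textit{Every place admits local uniformization in a finite extension of the function field}, Adv. Math. \textbf{221} (2009).

\bibitem{Kuplaces} F.-V. Kuhlmann, \textit{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. \textbf{188} (2004).

\bibitem{Ku1} F.-V. Kuhlmann, \textit{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{Ku2} F.-V. Kuhlmann, \textit{Elimination of ramification II: henselian rationality}, Israel J. Math. \textbf{234} (2019).

\bibitem{KN} F.-V. Kuhlmann and J. Novacoski, \textit{Henselian elements}, J. Algebra \textbf{418} (2014).

\bibitem{Mac} S. MacLane, \textit{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936).

\bibitem{NN} E. Nart and J. Novacoski, \textit{The defect formula}, Adv. Math. \textbf{428} (2023).

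\bibitem{Nov} J. Novacoski, \textit{Key polynomials and minimal pairs}, J. Algebra \textbf{523} (2019).

\bibitem{NS} J. Novacoski and M. Spivakovsky, \textit{Key polynomials and pseudo-convergent sequences}, J. Algebra \textbf{495} (2018).

\bibitem{Poi} J. Poineau, \textit{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France \textbf{141} (2013).

\bibitem{Pop} F. Pop, \textit{Inertia elements versus Frobenius elements}, Math. Ann. \textbf{348} (2010).

\bibitem{JS} \textit{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{Stacks} The Stacks Project Authors, \textit{The Stacks Project}.

\bibitem{Tem} M. Temkin, \textit{Inseparable local uniformization}, J. Algebra \textbf{373} (2013).

\bibitem{Vaq} M. Vaqui\'e, \textit{Extension d'une valuation}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Vaq2} M. Vaqui\'e, \textit{Famille admissible de valuations et d\'efaut d'une extension}, J. Algebra \textbf{311} (2007).

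\end{thebibliography}

\end{document}
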